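\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Vol}{\mathrm{Vol}\,}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\centerline{\bf \large THE BERGMAN KERNEL OF AN ORBIFOLD:}
\smallskip
\centerline{\bf \large UNIFORM EXPANSION AND OPTIMAL LOWER BOUND}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(L,h)$ be a hermitian holomorphic line bundle over a complex manifold or orbifold $M$ of dimension $n$, and suppose that $\omega=\frac{\sqrt{-1}}{2\pi}\Theta(h)$ is a complete K\"ahler form. Much of the geometry of $M$ is recorded by the density
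$$\rho_N(x)=\sum_i\|S^N_i(x)\|^2_{h^N},$$
where $\{S_i^N\}$ is an orthonormal basis of the $L^2$ holomorphic sections of $L^N$ for the measure $\omega^n/n!$. On a compact manifold the work of Tian \cite{T}, Zelditch \cite{Z}, Catlin \cite{C} and Lu \cite{L} gives $\rho_N\sim\sum a_jN^{n-j}$, where the $a_j$ are polynomials in the curvature and its derivatives. This expansion breaks down at orbifold points. Call $N$ \emph{admissible} if each structure group $G_x$ acts trivially on the fiber $L^N_x$. For any other $N$ the function $\rho_N$ has a zero.

\begin{theorem}[Song \cite{S}]\label{song}
Let $M$ be compact, of dimension $n\geq2$, with isolated singularities $x_i$, and let $r$ be the distance to them. There is $\delta>0$ such that, for admissible $N$,
$$\Big|\nabla^k\Big(\rho_N-\sum_{j<R}a_jN^{n-j}\Big)\Big|\leq C_{M,R,k}\big(N^{n-R}+N^{n+k/2}e^{-\delta Nr^2}\big),$$
and $\rho_N-\sum_{j\leq n}a_jN^{n-j}$ tends weakly to $\sum b_i\delta_{x_i}$, where $b_i=|G_{x_i}|^{-1}\sum_{g\neq1}\det(I-g)^{-1}$. If the structure groups are abelian, then $\rho_N\geq\epsilon N^n$ for some $\epsilon>0$ and all large admissible $N$, and $\frac1N\log\rho_N\to0$ in $C^{1,\alpha}$ for $\alpha<1$.
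\end{theorem}

Song conjectured that the last two assertions hold for all structure groups.

Dai, Liu and Ma \cite{DLM} (see also \cite[\S5.4]{MM}) treat a compact orbifold with arbitrary singularities. They expand $\rho_N$ in each chart as a sum over the structure group, with constants which depend on the orbifold. Ross--Thomas \cite{RT} and Ross--Kim \cite{RK} cancel the singular terms by taking weighted sums of densities. Zhou \cite{Zh1} used the fact that $N^{-n}\rho_N$ can stay below $1$ near an orbifold point to disprove a conjecture of Donaldson and Sun \cite[Conjecture 5.15]{DS}. When the injectivity radius is small, $\rho_N$ has been described on cusps \cite{AMM,Zh2} and on quotients of a manifold of bounded geometry \cite{ILMM}. For complex hyperbolic manifolds, Sun \cite{Su} found an exact formula as a sum over geodesic loops weighted by holonomy.

In this paper we show that a formula of Sun's type holds asymptotically on every polarized orbifold of bounded curvature, with constants which depend only on the curvature bounds. We then prove Song's conjecture and determine the best constant in it.

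For a sequence $\Lambda=(\Lambda_j)$, let $\mathcal K(n,\Lambda)$ be the class of orbifolds $(M,L,h)$ as above with $|\nabla^jRm|\leq\Lambda_j$ for all $j\geq0$. Nothing is assumed about compactness, the singular set, the structure groups or the injectivity radius. Each compact $M$ lies in such a class. Let $\Gamma_x$ be the set of orbifold geodesic loops at $x$, defined in Section 2. Its loops of length zero are the elements of $G_x$. A loop $\gamma$, parametrized by $[0,1]$, has an initial velocity $v_\gamma$ and a holonomy $\hol(\gamma)\in U(1)$ in $L$.

\begin{theorem}\label{main}
There are universal polynomials $Q_j(x,Z)$ in $Z\in T_xM$ and in the curvature and its derivatives at $x$, with $Q_0=1$ and $Q_j(x,-Z)=(-1)^jQ_j(x,Z)$, and there is $r_0=r_0(n,\Lambda)>0$, with the following property. Fix a smooth function $\chi$ supported in $[0,r_0)$ and equal to $1$ near $0$, and put
$$\Sigma_{N,j}(x)=\sum_{\gamma\in\Gamma_x}\chi(|v_\gamma|)\,\hol(\gamma)^N\,Q_j(x,\sqrt N v_\gamma)\,e^{-\pi N|v_\gamma|^2/2}.$$
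For all $R,k\geq0$ there is $C=C(n,\Lambda,\chi,R,k)$ such that
$$\Big|\nabla^k\Big(\rho_N-\sum_{j<R}N^{n-j/2}\,\Sigma_{N,j}\Big)\Big|(x)\leq\frac{C\,N^{(k-R)/2}}{\Vol B(x,N^{-1/2})}$$
for all $M\in\mathcal K(n,\Lambda)$, $x\in M$ and $N\geq C$.
\end{theorem}

\begin{corollary}\label{cor1}
Let $\lambda(x)$ be the infimum of the lengths of the nontrivial loops at $x$, and let $0<\delta<\pi/2$. There is $C=C(n,\Lambda,R,k,\delta)$ such that for $N\geq C$
$$\Big|\nabla^k\Big(\rho_N-\sum_{j<R}a_jN^{n-j}\Big)\Big|(x)\leq\frac{C}{\Vol B(x,1)}\big(N^{n-R}+N^{n+k/2}e^{-\delta N\lambda(x)^2}\big).$$
This is false for $\delta>\pi/2$, and it is false without the volume factor.
\end{corollary}

For a finite group $G\subset U(n)$ define
$$F_G(z)=\sum_{g\in G}e^{\langle gz,z\rangle-|z|^2},\qquad \eps(G)=\inf_{z\in\C^n}F_G(z).$$

\begin{theorem}\label{lower}
Let $V>0$. Uniformly over all $M\in\mathcal K(n,\Lambda)$ with $\inf_x\Vol B(x,1)\geq V$, we have, for admissible $N\to\infty$,
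$$\inf_M N^{-n}\rho_N=\min_{x\in M}\eps(G_x)+o(1).$$
\end{theorem}

The terms of $F_G$ oscillate, and the main problem is to find how far they can cancel. For the group of $m$-th roots of unity, $\eps(G)$ equals
$$\eps_m=\inf_{t\geq0}\;m\,e^{-t}\sum_{j\geq0}\frac{t^{jm}}{(jm)!}.$$
For large $m$ this is the worst case, among all groups of order at most $m$ and in all dimensions.

\begin{theorem}\label{sharp}
Let $G$ be a finite subgroup of $U(n)$.
\begin{enumerate}
\item We have $\eps(G)\geq|G|e^{1-|G|}$.
\item There is an absolute constant $m_0$ such that, if $m\geq m_0$ and $|G|\leq m$, then
$$\eps(G)\geq\eps_m.$$
Equality holds if and only if $G$ is cyclic of order $m$ and a generator has a primitive $m$-th root of unity as an eigenvalue.
\item As $m\to\infty$,
$$\eps_m\sim\frac{e}{e-1}\Big(\frac{e-1}{\sqrt{2\pi}}\Big)^{1/e}\,m^{1-\frac1{2e}}\,e^{-m/e}.$$
\end{enumerate}
\end{theorem}

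\begin{corollary}\label{cor2}
In the setting of Theorem \ref{lower}, suppose that all structure groups have order at most $m$. Then
$$\rho_N\geq(c\,\eps_m-o(1))N^n\quad\hbox{on }M,$$
where $c>0$ is absolute. For $m\geq m_0$ one can take $c=1$, and this is optimal in every dimension. Moreover, for large admissible $N$ and $0<\alpha<1$, the function $u_N=\frac1N\log(N^{-n}\rho_N)$ satisfies
$$\|u_N\|_{C^k}\leq C_kN^{k/2-1},\qquad\|u_N\|_{C^{1,\alpha}}\leq CN^{-(1-\alpha)/2},$$
uniformly in $M$. If some $G_x$ is nontrivial, the $C^{1,\alpha}$ rate is exact and $u_N$ does not tend to $0$ in $C^2$.
\end{corollary}

This contains Song's conjecture. For one fixed compact orbifold, the existence of some positive lower bound can also be extracted from the expansion in \cite{DLM}. What is new is the value of the bound, the identification of the extremal groups, and the uniformity in $M$.

We have not computed $m_0$. We conjecture that $\eps(G)\geq\eps_{|G|}$ for every $G$, but for $|G|<m_0$ we prove this only up to the absolute factor $c$.

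The proof of Theorem \ref{main} combines peak sections \cite{T} and local reproducing kernels \cite{BBS} with the device of Cheeger, Gromov and Taylor \cite{CGT} of lifting to the tangent space. The proof of Theorem \ref{sharp} identifies $F_G/|G|$ along each ray with the return probability of a renewal process. Part 1 then becomes an inequality of Bloomfield \cite{Bl}, which we refine in order to prove part 2.

\section{Orbifolds and geodesic loops}

Orbifolds are connected and effective, and derivatives are taken in local uniformizations. The form $\frac{\sqrt{-1}}2\sum dw_i\wedge d\overline w_i$ corresponds to the Euclidean metric. In this section and the next, constants may depend on $n$, $\Lambda$, $\chi$ and the orders of expansion and differentiation, but not on $M$, $x$ or $N$.

The unitary frame bundle $\mathcal F$ of $M$ is a smooth manifold with $\mathcal F/U(n)=M$. The stabilizer of a frame over $x$ is $G_x$. We regard $L$ as an equivariant line bundle on $\mathcal F$, and sections of $L$ as equivariant sections. For $u\in\mathcal F$ and $v\in\C^n$, let $\Phi_v(u)$ be the frame obtained by transporting $u$ for unit time along the geodesic whose initial velocity has components $v$ in the frame $u$.

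\begin{definition}
Fix a frame $u$ over $x$. A \emph{geodesic loop} at $x$ is a pair $\gamma=(v,A)\in\C^n\times U(n)$ with $\Phi_v(u)A=u$. We write $v_\gamma=v$ and call $(0,I)$ the trivial loop. Parallel transport in $L$ along the geodesic, followed by the action of $A$, is multiplication of $L_u$ by a number $\hol(\gamma)$.
\end{definition}

Let $B(r)\subset\C^n$ be the ball of radius $r$ about $0$. If $r$ is small in terms of $\Lambda_0$, there are no conjugate points in $B(r)$, so
$$\mathcal E:B(r)\times U(n)\to\mathcal F,\qquad\mathcal E(v,A)=\Phi_v(u)A,$$
is an equivariant local diffeomorphism covering $\exp_x$. We pull back the K\"ahler structure and $(L,h)$ to $B(r)$. This makes $B(r)$ a K\"ahler \emph{manifold} with frame bundle $B(r)\times U(n)$. In the normal coordinates $v$, all derivatives of its metric are bounded in terms of $\Lambda$.

We choose $r_0(n,\Lambda)$ so small that balls of radius at most $100r_0$ centered in $B(100r_0)$ are strongly convex, and $B(100r_0)$ carries holomorphic coordinates in which the metric is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives of each order. These are the quasi-coordinates of Tian and Yau \cite{TY}, whose construction takes place on the lifted ball. After shrinking $r_0$ we can solve $\frac{\sqrt{-1}}{2\pi}\partial\dbar\varphi=\omega$ there with uniform bounds. Since $he^{\varphi}$ is flat, $L$ has a holomorphic frame $e_L$ with $\|e_L\|^2=e^{-\varphi}$.

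A local holomorphic isometry $\gamma$ of the lifted ball is a \emph{deck map} if $\mathcal E\circ d\gamma=\mathcal E$. Deck maps act on $L$ and preserve its metric and connection. The map $\mathcal E$ commutes with the flows $\Phi$ and with $U(n)$. Hence two frames over $B(20r_0)$ with the same image determine a unique deck map carrying the first to the second, defined on a ball of radius $50r_0$ by matching normal coordinates. In particular, short loops at $x$ correspond to deck maps. More generally, for $y\in B(r_0)$ the loops of length less than $r_0$ at $\exp_xy$ correspond to the deck maps $\gamma$ with $d(y,\gamma y)<r_0$. Such a loop is the image of the segment from $y$ to $\gamma y$, and its velocity is $v_\gamma(y)=\exp_y^{-1}(\gamma y)$.

For $u'\in\mathcal F$ let $n_r(u')$ be the number of points of $\mathcal E^{-1}(u')$ over $B(r)$. This function descends to $M$, and $\int_Mn_r=\Vol B(r)$. The following count is that of \cite{CGT}.

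\begin{lemma}\label{count}
For $r\leq10r_0$ we have $n_r\leq Cr^{2n}/\Vol B(x,r)$.
\end{lemma}
\begin{proof}
Suppose $n_r(u')>0$, so that $u'$ lies over $B(x,r)$. Every point of $B(x,r)$ is then the base point of $\Phi_w(u')$ for some $|w|<2r$. The flow $\Phi_w$ of the lifted ball maps the preimages of $u'$ over $B(r)$ injectively to preimages of $\Phi_w(u')$ over $B(3r)$. So $n_{3r}\geq n_r(u')$ on $B(x,r)$. Integration gives $n_r(u')\Vol B(x,r)\leq\Vol B(3r)\leq Cr^{2n}$.
\end{proof}

Put
$$\nu=\nu(x)=\frac{N^{-n}}{\Vol B(x,N^{-1/2})}.$$
The lemma gives, for $1\leq s\leq10r_0\sqrt N$ and $a>0$,
\begin{equation}\label{mult}
n_{s/\sqrt N}\leq Cs^{2n}\nu,\qquad\sum_{\gamma\in\Gamma_x,\ |v_\gamma|<10r_0}e^{-aN|v_\gamma|^2}\leq C_a\nu.
\end{equation}
We shall use two standard facts about complete orbifolds. The first is the Bishop--Gromov inequality \cite{Bo}, which gives
\begin{equation}\label{BG}
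\nu(x)\leq C/\Vol B(x,1),\qquad\nu(y)\leq C\nu(x)\quad\hbox{if }d(x,y)\leq N^{-1/2}.
\end{equation}
The second is H\"ormander's estimate \cite[Ch.~VIII]{De}, whose proof is unchanged for orbifolds. Let $\Pi$ be the orthogonal projection onto the holomorphic sections of $L^N$. If $N$ is large in terms of $n$ and $\Lambda_0$, then every smooth compactly supported section $\sigma$ satisfies
\begin{equation}\label{hor}
\|\sigma-\Pi\sigma\|_{L^2}\leq C\|\dbar\sigma\|_{L^2},
\end{equation}
the norms being those of the metric $N\omega$.

\section{The Bergman kernel on $M$}

In this section all norms refer to $N\omega$, for which the density is $N^{-n}\rho_N$. Put $\tau=N^{-1/2}$ and $\ell=\log N$, and write $O^*(a)$ for $O(a\ell^C)$. Fix $R\geq1$ and let $N$ be large.

By a change of the holomorphic coordinates $w$ and of the frame $e_L$ near $0\in B(r_0)$, with uniform bounds, we put $\varphi$ in Bochner's normal form
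$$\varphi=\pi|w|^2+\sum_{\substack{|\alpha|,|\beta|\geq2\\ |\alpha|+|\beta|\leq R+3}}c_{\alpha\beta}w^\alpha\overline w^\beta+O(|w|^{R+4}),\qquad w=v+O(|v|^3).$$
The $c_{\alpha\beta}$, and the Taylor coefficients of $w(v)$ up to order $R+2$, are universal polynomials in the curvature and its derivatives at $x$. Let $\zeta=\sqrt Nw$ and $D=\{|\zeta|<2\ell\}$. The squared $L^2$ norm of $fe_L^N$ on $D$ is $\int_D|f|^2We^{-\pi|\zeta|^2}$, with respect to Lebesgue measure, where
$$W=\sum_{j<R}\tau^jW_j(\zeta,\overline\zeta)+O^*(\tau^R).$$
Here $W_0=1$, and $W_j$ is a universal polynomial with the parity of $j$.

Let $\mathcal P$ be the orthogonal projection of $L^2(\C^n,e^{-\pi|\zeta|^2})$ onto the entire functions. It maps polynomials to holomorphic polynomials and preserves parity. Define
$$q_0=1,\qquad q_j=-\sum_{i=1}^j\mathcal P(W_iq_{j-i}),\qquad q=\sum_{j<R}\tau^jq_j.$$
Let $\eta(\zeta)$ be a radial cut-off with bounded gradient, supported in $D$ and equal to $1$ for $|\zeta|\leq\ell$. Put $\sigma=\eta\,q\,e_L^N$. Then $\dbar\sigma=O(N^{-\infty})$ pointwise.

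\begin{lemma}\label{repr}
If $f$ is holomorphic on $D$, then $\langle fe_L^N,\sigma\rangle=f(0)+O^*(\tau^R)\|fe_L^N\|_{L^2(D)}$.
\end{lemma}
\begin{proof}
By construction $Wq=\tilde q+O^*(\tau^R)$ on $D$, where $\tilde q$ is a polynomial of bounded degree, with bounded coefficients, and $\mathcal P\tilde q=1$. So it suffices to evaluate $\int\eta f\,\overline{\tilde q}\,e^{-\pi|\zeta|^2}$. By circular symmetry we may replace $f$ by its Taylor polynomial of degree $\deg\tilde q$, whose coefficients are $O(\|fe_L^N\|_{L^2(D)})$. Removing $\eta$ now costs $O(N^{-\infty})\|fe_L^N\|_{L^2(D)}$. The resulting integral is $f(0)$, because $\mathcal P\tilde q=1$.
\end{proof}

\begin{proposition}\label{C0}
$\big|N^{-n}\rho_N(x)-\sum_{j<R}\tau^j\Sigma_{N,j}(x)\big|\leq C\tau^R\nu(x)$.
\end{proposition}
\begin{proof}
Let $\widehat\sigma$ be the section on $M$ obtained by summing $\sigma$ over the fibers of $\mathcal E$. It is smooth and compactly supported. Summation over fibers commutes with $\dbar$ and is adjoint to pull-back from $M$ to $D$. By (\ref{mult}) the fibers over $D$ have $O^*(\nu)$ points, so both operations have $L^2$ norm $O^*(\nu^{1/2})$. Hence
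$$\|\dbar\widehat\sigma\|_{L^2}=O(N^{-\infty})\nu^{1/2},\qquad\sup|\dbar\widehat\sigma|=O(N^{-\infty})\nu.$$
Let $K$ be the holomorphic section such that $s(u)=\langle s,K\rangle e_L^N(0)$ for all $L^2$ holomorphic $s$. Then $K(u)=N^{-n}\rho_N(x)e_L^N(0)$. Lemma \ref{repr}, applied to the pull-back of $s$, gives $\langle s,\widehat\sigma-K\rangle=O^*(\tau^R\nu^{1/2})\|s\|$. This bounds $\Pi\widehat\sigma-K$, and with (\ref{hor}) we obtain
$$\|\widehat\sigma-K\|_{L^2}=O^*(\tau^R\nu^{1/2}).$$
Pull $\widehat\sigma-K$ back to $\{|\zeta|<1\}$ and use the Bochner--Martinelli inequality $|f(0)|\leq C(\|f\|_{L^2}+\sup|\dbar f|)$. This yields
\begin{equation}\label{point}
|\widehat\sigma(u)-K(u)|=O^*(\tau^R\nu).
\end{equation}

It remains to compute $\widehat\sigma(u)$. Let $e_0(v)$ be the radial parallel transport of $e_L(0)$. Since $\nabla e_L=-\partial\varphi\otimes e_L$, we have $e_L=e^{-\varphi/2+i\vartheta}e_0$, where $\vartheta(v)=-\int_0^v\mathrm{Im}\,\partial\varphi=O(|v|^4)$. Put $Z=\sqrt Nv$. For $|Z|\leq\ell/2$, Taylor's formula gives
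$$q(\zeta)\,e^{-N\varphi/2+iN\vartheta}=e^{-\pi|Z|^2/2}\sum_{j<R}\tau^jQ_j(x,Z)+O^*(\tau^R).$$
This defines the $Q_j$. They are universal, independent of $R$ and of the frame $u$, and have the stated parity.

The fiber of $\mathcal E$ over $u$ consists of loops $\gamma$, and at $\gamma$ the vector $e_0$ is identified with $\hol(\gamma)e_L(0)$. There are $O^*(\nu)$ loops with $|Z|\leq\ell/2$. By (\ref{mult}), the others contribute $O(N^{-\infty})\nu$ both to $\widehat\sigma(u)$ and to $\Sigma_{N,j}(x)$. So (\ref{point}) proves the proposition with the error $O^*(\tau^R\nu)$. Finally $|\Sigma_{N,R}|\leq C\nu$ by (\ref{mult}), so using $R+1$ in place of $R$ removes the logarithms.
\end{proof}

\begin{lemma}\label{deriv}
Let $\Omega=B(\tau/2)$, a ball of radius $1/2$ for $N\omega$, and let $0<\delta<\pi/2$. The term of $\Sigma_{N,j}$ belonging to a deck map $\gamma$ has $C^k(\Omega)$ norm at most $C_\delta e^{-\delta N|v_\gamma|^2}$. The functions $\Sigma_{N,j}$ and $N^{-n}\rho_N$ have $C^k(\Omega)$ norm at most $C\nu(x)$.
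\end{lemma}
\begin{proof}
In the metric $\omega$, the vector field $v_\gamma(y)$ has bounded derivatives of each order. Write the holonomy of the loop at $y$ as $e^{i\alpha(y)}$. By Stokes' theorem
$$d\alpha(\xi)=\pm2\pi\int_0^1\omega(\dot c,J_\xi)\,dt,$$
where $c$ is the segment from $y$ to $\gamma y$ and $J_\xi$ is the Jacobi field with end values $\xi$ and $d\gamma(\xi)$. So $|d\alpha|\leq C|v_\gamma(y)|$, and the higher derivatives of $\alpha$ are bounded.

Now pass to $N\omega$ and put $s=\sqrt N|v_\gamma|$. On $\Omega$ the argument $\sqrt Nv_\gamma(y)$ has length $s+O(1)$ and bounded derivatives of positive order. The derivatives of positive order of $N\alpha$ are $O(1+s)$. So the $C^k$ norm of the term is at most $C(1+s)^Ce^{-\pi s^2/2+Cs}\leq C_\delta e^{-\delta s^2}$. Summing with (\ref{mult}) bounds $\Sigma_{N,j}$.

By Proposition \ref{C0} and (\ref{BG}), $N^{-n}\rho_N\leq C\nu(x)$ on $B(\tau)$. There $N^{-n}\rho_N=e^{-N\varphi}\sum|f_i|^2$ with $f_i$ holomorphic, and Cauchy's estimates for the Hilbert space valued map $(f_i)$ give the last bound.
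\end{proof}

\section{The local model}

Let $G\subset U(n)$ have order $m$. The function $F_G$ does not depend on the $G$-invariant component of $z$. So let $\xi$ be a unit vector orthogonal to the invariant vectors, and put
$$\lambda_g=\langle g\xi,\xi\rangle,\qquad s_k=\frac1m\sum_g\lambda_g^k,\qquad p(t)=e^{-t}\sum_{k\geq0}s_k\frac{t^k}{k!}.$$
Then $F_G(\sqrt t\,\xi)=m\,p(t)$.

For abelian $G$, $s_k$ is the return probability of a random walk on the dual group, and the next lemma is Kac's formula for the mean return time \cite{Ka}. In general the walk is a quantum random walk in the sense of Biane \cite{Bi}, but its returns still form a classical renewal process.

\begin{lemma}\label{renewal}
There is a random variable $T$ with values in $\{2,3,\dots\}$ and $\EE T\leq m$ such that $s_k=\sum_{j\geq0}\PP(S_j=k)$, where $S_j$ is a sum of $j$ independent copies of $T$.
\end{lemma}
\begin{proof}
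Let $P_k=\frac1m\sum_gg^{\otimes k}$. On $(\C^n)^{\otimes l}$ put $E_k=P_k\otimes I$ for $k\leq l$. Since $P_jg^{\otimes j}=g^{\otimes j}P_j=P_j$, we have
$$E_jE_k=E_kE_j=P_j\otimes P_{k-j}\otimes I\qquad(j\leq k).$$
So $R_k=(I-E_1)\cdots(I-E_{k-1})E_k$ is an orthogonal projection acting on the first $k$ factors, and
$$E_l=\sum_{k=1}^lR_kE_l=\sum_{k=1}^lR_k\otimes P_{l-k}.$$
With $f_k=\langle R_k\xi^{\otimes k},\xi^{\otimes k}\rangle\geq0$ this gives $s_l=\sum_{k=1}^lf_ks_{l-k}$. Also $f_1=s_1=0$. For $f(x)=\sum f_kx^k$ and $0\leq x<1$ it follows that
\begin{equation}\label{gen}
\frac1{1-f(x)}=\sum_ks_kx^k=\frac1m\sum_g\frac1{1-\lambda_gx}.
\end{equation}
Multiply by $1-x$ and let $x\to1$. We find that $\sum f_k=1$ and $\sum kf_k=m/|G_\xi|$, where $G_\xi$ is the stabilizer of $\xi$. Take $\PP(T=k)=f_k$.
\end{proof}

It follows that $s_k\geq f_k$ and $s_{k+l}\geq s_ks_l$. Hence
\begin{equation}\label{super}
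p(t)\geq e^{-t},\qquad p(t+t')\geq p(t)p(t').
\end{equation}
Let $X$ be a sum of $T-1$ independent exponential variables of mean $1$, and let $\psi(t)=\PP(X>t)$. Then $\int_0^\infty\psi=\EE X\leq m-1$. By (\ref{gen}), the Laplace transform of $p$ is $1/\Psi$, where
$$\Psi(\theta)=1+\theta-\sum_kf_k(1+\theta)^{1-k}=1+\theta-\EE e^{-\theta X}.$$
Comparing Laplace transforms, we get
\begin{gather}
p'(t)+p(t)=\EE[p(t-X);X\leq t],\label{ode}\\
p(t)+\int_0^tp(y)\psi(t-y)\,dy=1.\label{exit}
\end{gather}

\begin{lemma}\label{comp}
For $b\geq0$ put $A_b=1+\EE[X;X\leq b]$. Then
$$\inf_{t\geq0}p(t)\geq e^{-(m-1)/A_b}\min_{[0,b]}p.$$
\end{lemma}
\begin{proof}
Let $\phi(t)=(\min_{[0,b]}p)\exp(-A_b^{-1}\int_0^t\psi)$. Since $\psi$ decreases, $\phi(t-x)\geq\phi(t)(1+x\psi(t)/A_b)$ for $0\leq x\leq t$. So for $t\geq b$,
$$\EE[\phi(t-X);X\leq t]\geq\phi(t)\Big(1-\psi(t)+\frac{A_b-1}{A_b}\psi(t)\Big)=\phi(t)+\phi'(t).$$
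Let $d(t)=\max_{[0,t]}(\phi-p)_+$, which vanishes for $t\leq b$. Subtracting (\ref{ode}) gives $(e^t(\phi-p))'\leq e^td(t)$ for $t\geq b$, and hence $d(t)\leq\int_b^td$. By Gronwall's inequality $d=0$, that is, $p\geq\phi$.
\end{proof}

The case $b=0$ is Bloomfield's inequality \cite{Bl},
\begin{equation}\label{bloom}
p(t)\geq e^{1-m}.
\end{equation}
For the $k$-th roots of unity it reads $\sum_jx^{jk}/(jk)!\geq e^{x+1-k}$. Since $s_{jk}\geq s_k^j$, we deduce for every $G$ and every $k\geq2$ that
\begin{equation}\label{short}
e^tp(t)\geq\exp\big(t\,s_k^{1/k}+1-k\big).
\end{equation}

To reach the exponent $1/e$ we need more information about the group than the bound on $\EE T$.

\begin{definition}
A vector is \emph{reduced} if it is orthogonal to every vector on which $G$ acts by a character with values in $\{\pm1\}$, the trivial character included.
\end{definition}

\begin{lemma}\label{red}
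If $\xi$ is reduced, then
\begin{equation}\label{redeq}
f_2\leq\frac12,\qquad\Psi(\theta)\geq\frac{\theta(3+2\theta)}{1+2\theta}\quad(\theta>0).
\end{equation}
\end{lemma}
\begin{proof}
Regard $\C^n$ as a real Euclidean space, and let $S$ be the average of the orthogonal projections onto the real lines through the vectors $g\xi$. It is nonnegative, has trace $1$ and commutes with $G$. Its range consists of reduced vectors, so it contains no invariant real line. Each nonzero eigenvalue of $S$ therefore has multiplicity at least $2$, and is at most $1/2$. So the numbers $x_g=\mathrm{Re}\,\lambda_g\in[-1,1]$ have mean $0$ and mean square $(S\xi,\xi)\leq1/2$. Since $f_2=s_2$ and $\mathrm{Re}\,\lambda_g^2\leq x_g^2$, the first inequality follows.

By (\ref{gen}), $1/\Psi(\theta)$ is the mean of $(1+\theta-\lambda_g)^{-1}$, which is at most the mean of $(1+\theta-x_g)^{-1}$. The function $(1+\theta-x)^{-1}$ has positive second and third derivatives on $[-1,1]$. So it lies below the quadratic which agrees with it at $1$ and is tangent to it at $-1/2$, and this quadratic is convex. The law with masses $1/3$ at $1$ and $2/3$ at $-1/2$ has mean $0$ and mean square $1/2$. Therefore
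$$\frac1{\Psi(\theta)}\leq\frac1{3\theta}+\frac2{3(\theta+3/2)}=\frac{1+2\theta}{\theta(3+2\theta)}.\qedhere$$
\end{proof}

\begin{lemma}\label{sub}
Let $\eps'(G)$ be the infimum of $F_G$ over the reduced vectors. Then $\eps(G)\geq\min_H\eps'(H)$, where $H$ runs over the subgroups of $G$.
\end{lemma}
\begin{proof}
Write $z=z'+\sum z_\chi$, where $z'$ is reduced and $z_\chi$ is the component of $z$ belonging to the real character $\chi$. The term of $g$ in $F_G(z)$ is its term in $F_G(z')$ multiplied by the factors
$$e^{(\chi(g)-1)|z_\chi|^2}=\alpha_\chi+(1-\alpha_\chi)\mathbf 1_{\ker\chi}(g),\qquad\alpha_\chi=e^{-2|z_\chi|^2}.$$
So $F_G(z)$ is a convex combination of $F_G(z')$ and of values $F_H(z')$ for proper subgroups $H$. Now use induction on $|G|$.
\end{proof}

\section{The minimum of the local model}

Put
$$I(y)=y-1-\log y,\qquad J(r)=\max_{0<y\leq1}\min\{(1-r)y,\,I(y)\}\quad(0\leq r\leq1).$$
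The function $I$ decreases on $(0,1]$, and $J(0)=I(1/e)=1/e$. Keeping one term of the series for $p$ and using $l!\leq e\sqrt l\,(l/e)^l$, we get
\begin{equation}\label{long}
p(t)\geq\frac{f_k^j}{e\sqrt{jk}}\exp\Big(-jk\,I\big(\tfrac t{jk}\big)\Big)\qquad(j\geq1).
\end{equation}
We shall use (\ref{short}) for short return times and (\ref{long}) for long ones. The next lemma balances the two.

\begin{lemma}\label{num}
Let $(f_k)_{k\geq2}$ be any nonnegative sequence which satisfies (\ref{redeq}), with $\mu=1-\sum f_k>0$. Suppose that $0<r\leq1$ and $\sum f_kr^{-k}\leq1$. Then $J(r)<\mu/e$.
\end{lemma}
\begin{proof}
As $J(1)=0$, we may assume that $c=1-r>0$. Put $D=\mu/c$. If $D\geq e$, then $J(r)<c\leq\mu/e$. So let $D<e$ and $y=D/e$. It suffices to prove
\begin{equation}\label{goal}
I(y)<cy,
\end{equation}
for then the two functions defining $J(r)$ cross to the left of $y$, and $J(r)<cy=\mu/e$.

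Suppose $r\leq3/4$. From $\sum f_k\leq r^2$ we get $D\geq1+r$. Inequality (\ref{goal}) is equivalent to $r<e(\log D)/D$, and the right side increases on $[1,e]$. So it is enough that $e\log(1+r)-r(1+r)>0$. This function is concave, vanishes at $0$, and exceeds $0.2$ at $3/4$.

Suppose $r>3/4$, and put $\theta=\sqrt c<1/2$. Since $I(y)\leq(1-y)^2/(2y)$, inequality (\ref{goal}) follows from $e/D<1+\sqrt2\,\theta$, and hence from
$$D(1+1.4\,\theta)>e.$$
From $\sum_{k\geq3}f_k\leq r^3-rf_2$ and $f_2\leq1/2$ we get
$$D\geq1+r+r^2-f_2\geq2.5-3\theta^2.$$
The concave function $(2.5-3\theta^2)(1+1.4\,\theta)$ exceeds $2.72$ at $\theta=0.07$ and at $\theta=0.5$. This settles the case $\theta\geq0.07$.

Finally let $\theta<0.07$. The function $\Psi$ is concave on $[-c,\infty)$, with $\Psi(-c)\geq0$ and $\Psi(0)=\mu$. So $\mu\geq c\Psi(\theta)/(c+\theta)$, and (\ref{redeq}) gives
$$D\geq\frac{3+2\theta}{(1+2\theta)(1+\theta)}\geq3-7\theta.$$
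In this range $(3-7\theta)(1+1.4\,\theta)=3-2.8\,\theta-9.8\,\theta^2>2.75$.
\end{proof}

Let $p_m(t)=e^{-t}\sum_jt^{jm}/(jm)!$, which corresponds to $T\equiv m$. Define $t_m>0$ by $t_m^m/m!=1/(e-1)$. By Stirling's formula,
\begin{equation}\label{tm}
t_m=\frac me+\frac1e\log\frac{\sqrt{2\pi m}}{e-1}+o(1).
\end{equation}

\begin{proposition}\label{key}
There are absolute constants $m_1$ and $C$ with the following property. Let $|G|=m\geq m_1$, let $\xi$ be reduced, and suppose that
\begin{equation}\label{hyp}
p(t)\leq2e^{-t_m}.
\end{equation}
Then $|t-t_m|\leq C$ and $p(t)\geq p_m(t)$, with equality only if $T\equiv m$.
\end{proposition}
\begin{proof}
Take any sequence of data $(n,G,\xi,t)$ satisfying (\ref{hyp}), with $m\to\infty$. It suffices to find a subsequence along which $t-t_m$ is bounded and the last assertion holds. By (\ref{super}), $t\geq t_m-\log2$.

\medskip\noindent{\bf Step 1: $T/m\to1$ in probability.}
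We may assume that $f_k\to f_k^*$ and $s_k\to s_k^*$ for each $k$. The limit satisfies (\ref{redeq}) and the recursion $s^*_l=\sum f^*_ks^*_{l-k}$. Put
$$\mu=1-\sum_kf_k^*,\qquad r=\sup_{k\geq2}(s_k^*)^{1/k}\in[0,1].$$
If $r=0$, then $\mu=1$. If $r>0$, then $\sum s_k^*x^k$ converges for $0\leq x<1/r$. So $\sum f_k^*x^k<1$ there, and $\sum f_k^*r^{-k}\leq1$.

Suppose $\mu=0$. Then $T$ converges in total variation, and letting $\theta\to0$ in (\ref{redeq}) gives $\sum kf_k^*\geq3$. So $A_b>2.9$ for some fixed $b$ and all large $m$. Lemma \ref{comp} gives $p(t)\geq e^{-b-m/2.9}$, which contradicts (\ref{hyp}) because $2.9>e$. Thus $\mu>0$.

Choose $k_0=k_0(m)\to\infty$ so slowly that $\PP(T\geq k_0)\to\mu$, and let $b=2m/\mu$. For each fixed $a$ we have $\liminf\PP(X>a)\geq\mu$, while $\PP(X>b)\leq\mu/2$. So $A_b\to\infty$, and Lemma \ref{comp} with (\ref{hyp}) gives
\begin{equation}\label{minb}
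\min_{[0,b]}p\leq e^{-m/e+o(m)}.
\end{equation}

Call $\kappa>0$ \emph{good} if $\PP(k_0\leq T\leq\kappa m)$ does not tend to $0$. Since $\sum_{k\geq k_0}k^{-2}\to0$, for good $\kappa$ and infinitely many $m$ there is $k\in[k_0,\kappa m]$ with $f_k\geq k^{-2}$. Write a point of $[0,b]$ as $(j+y)k$, with $j\geq0$ an integer and $0\leq y<1$. Uniformly in this point,
$$p(jk)\geq e^{-o(m)},\qquad p(yk)\geq e^{-kI(y)-o(m)},\qquad p(yk)\geq e^{-(1-r)yk-o(m)}.$$
The first two bounds follow from (\ref{long}), because $j\log k\leq b(\log k)/k=o(m)$. The third follows from (\ref{short}), applied with fixed indices $l$ for which $(s_l^*)^{1/l}$ is arbitrarily close to $r$. By (\ref{super}) we obtain $\min_{[0,b]}p\geq e^{-\kappa mJ(r)-o(m)}$. Comparing with (\ref{minb}),
$$\kappa J(r)\geq1/e\quad\hbox{for every good }\kappa.$$

By Markov's inequality every $\kappa>1/\mu$ is good, so $J(r)\geq\mu/e$. Lemma \ref{num} forces $r=0$. Hence $\mu=1$ and $J(r)=1/e$, so no $\kappa<1$ is good. Thus $\PP(T\leq\kappa m)\to0$ for all $\kappa<1$. Since $\EE T\leq m$, Step 1 follows.

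\medskip\noindent{\bf Step 2: $t/m\to1/e$.}
By Step 1 there is $k=m+o(m)$ with $f_k\geq k^{-2}$. For $y\in[k,4k]$ apply (\ref{long}) with $j=\lfloor y/k\rfloor$. Since $jI(1+1/j)\leq1-\log2<1/3$, we get for large $m$
\begin{equation}\label{mid}
p(y)\geq e^{-m/3}\qquad(k\leq y\leq4k).
\end{equation}
So $t\notin[k,4k]$.

Suppose $t>4k$. By Step 1 and the law of large numbers, $X/m\to1$ in probability. Hence $\psi(k/2)\to1$ and
$$\int_{2k}^\infty\psi=\EE X-\EE\min(X,2k)=o(m).$$
By (\ref{exit}), the integral of $p$ over any interval of length $k/2$ is at most $1/\psi(k/2)\leq2$. So with $t'=t-k$,
$$\int_0^{t'-3k}p(y)\psi(t'-y)\,dy\leq2\sum_{i\geq6}\psi(ik/2)\leq\frac4k\int_{2k}^\infty\psi=o(1).$$
Now (\ref{exit}) at $t'$ gives $p(t')+\int_{t'-3k}^{t'}p\geq1-o(1)$. So $p(y)\geq1/(4k)$ for some $y\in[t-4k,t-k]$. By (\ref{super}) and (\ref{mid}), $p(t)\geq e^{-m/3}/(4k)$, contrary to (\ref{hyp}).

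Thus $t<k$. By (\ref{long}) with $j=1$ and (\ref{hyp}), $I(t/k)\geq1/e-o(1)$, so $t/k\leq1/e+o(1)$. The opposite inequality follows from $t\geq t_m-\log2$.

\medskip\noindent{\bf Step 3: $t-t_m$ is bounded.}
Put $w(k)=t^k/k!$. For $l\geq m$ we have $w(l)>w(l+1)$. Consider the inequality
\begin{equation}\label{tan}
w(k)\geq w(l)+(l-k)\big(w(l)-w(l+1)\big).
\end{equation}
On $k\geq m/2$ the sequence $w$ is strictly convex for large $m$, since $k/t\geq1.3$ and therefore
$$\frac{w(k-1)+w(k+1)}{w(k)}=\frac kt+\frac t{k+1}>2.$$
So (\ref{tan}) holds there, strictly unless $k\in\{l,l+1\}$. For $2\leq k<m/2$ the right side of (\ref{tan}) is at most $lw(l)\leq mw(m)=e^{o(m)}$. For $m/10\leq k<m/2$ we have $w(k)\geq1.9^{m/10}/(e\sqrt m)$. Hence (\ref{tan}) holds for all $k\geq m/10$ and $l\geq m$, with the same cases of equality.

Suppose that $\Delta=t-t_m\to\infty$. By Step 2, $\Delta=o(m)$. By (\ref{hyp}), $e^tp(t)\leq2e^\Delta$, so (\ref{short}) gives $f_k\leq((\Delta+k)/t)^k$. For $k<m/10$ the base is at most $1/2$. Therefore
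$$\beta:=\PP(T<m/10)\leq\sum_{k\geq2}\Big(\frac{\Delta+k}t\Big)^22^{2-k}=O(\Delta^2/m^2).$$
Put $l=\lceil m/(1-\beta)\rceil=m+o(\Delta)$. Then $\EE[T\mid T\geq m/10]\leq l$, and (\ref{tan}) gives
$$e^tp(t)\geq\EE w(T)\geq(1-\beta)w(l)\geq\frac{1-\beta}{e-1}\Big(\frac tl\Big)^{l-m}\Big(\frac t{t_m}\Big)^m=e^{(e+o(1))\Delta}.$$
This contradicts $e^tp(t)\leq2e^\Delta$.

\medskip\noindent{\bf Step 4: comparison with $p_m$.}
Now $w(m)=O(1)$. For $2\leq k<m/10$ the right side of (\ref{tan}) is therefore $O(m)$, while $w(k)\geq t^2/2$. So (\ref{tan}) holds for all $k\geq2$ and $l\geq m$, strictly unless $k\in\{l,l+1\}$. Take $k=S_j$ and $l=jm$, and use $\EE S_j\leq jm$. We obtain
$$e^tp(t)=1+\sum_{j\geq1}\EE w(S_j)\geq1+\sum_{j\geq1}w(jm)=e^tp_m(t).$$
Equality in the term $j=1$ requires $\EE T=m$ and $T\in\{m,m+1\}$, that is, $T\equiv m$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
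Let $U_R=N^{-n}\rho_N-\sum_{j<R}\tau^j\Sigma_{N,j}$, pulled back to the ball $\Omega$ of Lemma \ref{deriv} with the metric $N\omega$. Proposition \ref{C0} and (\ref{BG}) give $\|U_{2R}\|_{C^0}\leq C\tau^{2R}\nu(x)$. Lemma \ref{deriv} gives $\|U_{2R}\|_{C^{2k}}\leq C\nu(x)$. By interpolation, $\|U_{2R}\|_{C^k}\leq C\tau^R\nu(x)$. By Lemma \ref{deriv} the same bound holds for $U_R-U_{2R}$, and so for $U_R$. Returning to the metric $\omega$ multiplies derivatives of order $k$ by $N^{k/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{main} with $2R+k$ in place of $R$, and use (\ref{BG}). By parity, the trivial loop contributes $\sum a_jN^{n-j}$ with $a_j=Q_{2j}(\cdot,0)$. Its terms with $j\geq R$ are $O(N^{n-R})$ in $C^k$, and $\Vol B(x,1)\leq C$. Choose $\delta'\in(\delta,\pi/2)$. By Lemma \ref{deriv} and (\ref{mult}), the other loops contribute at most
$$CN^{n+k/2}\sum_\gamma e^{-\delta'N|v_\gamma|^2}\leq C\nu N^{n+k/2}e^{-\delta N\lambda^2}.$$
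Sharpness is shown in Example 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{count} and volume comparison, each point has at most $C/V$ loops of length less than $10r_0$. In particular $|G_x|\leq C/V$, so only finitely many conjugacy classes of subgroups of $U(n)$ occur.

Take any sequence $(M,x,N)$ as in the theorem, with $N\to\infty$. Pass to a subsequence along which the number of these loops at $x$ is constant and, after they are labelled, each $\sqrt N|v_\gamma|$ converges in $[0,\infty]$. Let $G$ be the set of deck maps for which the limit is finite. Since
$$d(0,\gamma\gamma'0)\leq d(0,\gamma0)+d(0,\gamma'0),\qquad d(0,\gamma^{-1}0)=d(0,\gamma0),$$
$G$ is a group for large $N$. It fixes the center of mass $o$ of the orbit of $0$, and $d(0,o)=O(N^{-1/2})$. Any deck map which fixes $o$ moves $0$ by $O(N^{-1/2})$, so it lies in $G$. Thus $G$ is the structure group of $\exp_xo$. After passing to a further subsequence and choosing unitary frames at $o$, we may assume that it is a fixed subgroup of $U(n)$.

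Let $y=\exp_o(z/\sqrt{\pi N})$ with $z$ bounded. In the coordinates $z$ the group $G$ acts linearly, and $\pi N\omega$ converges to the Euclidean form. So for $g\in G$,
$$\pi N|v_g(y)|^2=|gz-z|^2+o(1).$$
Since $N$ is admissible, a frame of $L^N$ which is parallel along the rays from $o$ is $G$-invariant. So the $N$-th power of the holonomy of the loop $g$ at $y$ is the holonomy of $L^N$ around the geodesic triangle $(o,y,gy)$. By Stokes' theorem this is $e^{i\,\mathrm{Im}\langle gz,z\rangle}+o(1)$. Therefore the term of $g$ in $\Sigma_{N,0}(y)$ is
\begin{equation}\label{term}
e^{\langle gz,z\rangle-|z|^2}+o(1).
\end{equation}
The deck maps outside $G$ contribute $o(1)$. By Theorem \ref{main} with $R=1$,
\begin{equation}\label{limit}
N^{-n}\rho_N\big(\exp_o(z/\sqrt{\pi N})\big)\to F_G(z)
\end{equation}
locally uniformly in $z$.

The point $x$ itself has a bounded coordinate $z_x$. So $N^{-n}\rho_N(x)\geq\eps(G)-o(1)$, which proves the lower bound.

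For the upper bound, choose the points $x$ to minimize $\eps(G_x)$. The group $G_x$ is the stabilizer of $z_x$ in $G$, and $F_G(z+az_x)\to F_{G_x}(z)$ as $a\to\infty$. So $\eps(G)\leq\eps(G_x)$, and (\ref{limit}) gives $\inf_MN^{-n}\rho_N\leq\eps(G_x)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part 1 is (\ref{bloom}), together with $F_G(0)=|G|$.

Uniformly for bounded $\Delta$ we have
$$e^{t_m}p_m(t_m+\Delta)=e^{-\Delta}\Big(1+\frac{e^{e\Delta}}{e-1}\Big)+o(1),$$
since the terms with $j\geq2$ are exponentially small. The function on the right has its minimum $e/(e-1)<2$ at $\Delta=0$. For the $m$-th roots of unity with $m\geq3$, every vector is reduced. So Proposition \ref{key} shows that $\inf p_m$ is attained with $\Delta$ bounded. Hence $\eps_m\sim\frac e{e-1}me^{-t_m}$, and (\ref{tm}) gives part 3.

Increase $m_1$ so that $\eps_{m+1}<\eps_m<2me^{-t_m}$ for $m\geq m_1$. Let $H$ have order $m\geq m_1$. By Proposition \ref{key}, $\eps'(H)\geq\eps_m$, and the reduced vectors with $F_H\leq2me^{-t_m}$ form a compact set. So if $\eps'(H)=\eps_m$, the infimum is attained at some $\sqrt t\,\xi$ for which $T\equiv m$. Then $s_m=1$, which forces $|\lambda_g|=1$ and $g\xi=\lambda_g\xi$ for all $g$. Since $s_k=0$ for $0<k<m$, the character $g\mapsto\lambda_g$ has order $m$. So $H$ is a cyclic group of the kind described in part 2.

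Choose $m_0\geq m_1$ with $\eps_{m_0}<e^{1-m_1}$. Let $m\geq m_0$ and $|G|\leq m$, and let $H$ be a subgroup of $G$. If $|H|<m_1$, then $\eps'(H)>\eps_m$ by part 1. Otherwise $\eps'(H)\geq\eps_{|H|}\geq\eps_m$, and the last inequality is strict unless $|H|=m$. Lemma \ref{sub} now gives $\eps(G)\geq\eps_m$, with equality only for the stated groups. For those groups, restricting $F_G$ to the eigenline gives $\eps(G)\leq\eps_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Since $\eps_m\leq1$, Theorems \ref{lower} and \ref{sharp} give the lower bound with $c=e^{1-m_0}$ in general, and with $c=1$ for $m\geq m_0$. Optimality is shown in Example 2.

Theorem \ref{main} with $R=0$ gives $|\nabla^k(N^{-n}\rho_N)|\leq CN^{k/2}$. With the lower bound this gives the $C^k$ estimates of $u_N$. The $C^{1,\alpha}$ estimate follows by interpolation.

Fix $M$ and a point $x$ with $G=G_x\neq1$. By these derivative bounds, (\ref{limit}) holds at $x$ in $C^\infty_{loc}$. So $Nu_N\to\log F_G$ smoothly in the coordinates $z$. If $z^\perp$ is the component of $z$ orthogonal to the invariant vectors, then
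$$\log F_G(z)=\log|G|-|z^\perp|^2+O(|z|^4).$$
Hence $\nabla^2u_N(x)$ has a nonzero limit. Also, $\nabla u_N$ varies by at least a constant times $N^{-1/2}$ over a distance $O(N^{-1/2})$, so the $C^{1,\alpha}$ rate is exact.
\end{proof}

\section{Examples}

\noindent{\bf Example 1.}
Let $M=\C^n/G$ with $h=e^{-\pi|w|^2}$. Then $\rho_N(w)=N^nF_G(\sqrt{\pi N}w)$ and $a_j=0$ for $j\geq1$. At the origin $\rho_N=|G|N^n$, while $\Vol B(0,1)$ is proportional to $1/|G|$. So the volume factor in Corollary \ref{cor1} has the right size. For $G=\{\pm1\}$ we have $\lambda=2|w|$ and
$$\rho_N=N^n\big(1+e^{-\pi N\lambda^2/2}\big).$$
Fixing a large value of $N\lambda^2$ and letting $N\to\infty$ shows that no $\delta>\pi/2$ is possible.

\medskip\noindent{\bf Example 2.}
For $m\geq2$, the weighted projective space $P_{1,\dots,1,m}$ has one orbifold point, at which the $m$-th roots of unity act by scalars. Give $\mathcal O(1)$ any metric of positive curvature. By Theorem \ref{lower}, $\min N^{-n}\rho_N\to\eps_m$ as $N\to\infty$ through multiples of $m$. So the constant in Corollary \ref{cor2} is attained in every dimension by a compact orbifold with a single isolated singularity.

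\medskip\noindent{\bf Example 3.}
Let $M$ be as in Theorem \ref{song}. Each $G_{x_i}$ acts freely off the origin, so $\lambda\geq cr$ for some $c>0$, and Corollary \ref{cor1} gives Song's estimate. All sufficiently short nontrivial loops lie near some $x_i$ and come from elements $g\neq1$ of $G_{x_i}$. In the coordinates $z$ of (\ref{term}), the term of $g$ in each $\Sigma_{N,j}$ is dominated by a fixed Gaussian. So, as a distribution on $M$, the total contribution of $g$ to $\rho_N$ tends to $\delta_{x_i}$ multiplied by
$$\frac1{|G_{x_i}|\,\pi^n}\int_{\C^n}e^{-\langle(I-g)z,z\rangle}=\frac1{|G_{x_i}|\det(I-g)}.$$
Summing over $g\neq1$ recovers the coefficients $b_i$ of Theorem \ref{song}.

\begin{thebibliography}{99}
\bibitem{AMM} H. Auvray, X. Ma and G. Marinescu, \emph{Bergman kernels on punctured Riemann surfaces}, Math. Ann. 379 (2021).
\bibitem{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008).
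\bibitem{Bi} P. Biane, \emph{Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields 89 (1991).
\bibitem{Bl} P. Bloomfield, \emph{Lower bounds for renewal sequences and $p$-functions}, Z. Wahrsch. Verw. Gebiete 19 (1971), 271--273.
\bibitem{Bo} J. Borzellino, \emph{Orbifolds of maximal diameter}, Indiana Univ. Math. J. 42 (1993).
\bibitem{C} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in Analysis and Geometry in Several Complex Variables, Birkh\"auser, 1999.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006); arXiv:math/0404494.
\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book.
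\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).
\bibitem{ILMM} L. Ioos, W. Lu, X. Ma and G. Marinescu, \emph{Bergman kernels and Poincar\'e series}, arXiv:2603.04842.
\bibitem{Ka} M. Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. 53 (1947).
\bibitem{L} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000).
\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Birkh\"auser, 2007.
\bibitem{RK} J. Ross and S. Kim, \emph{Orbifold Bergman kernels}, arXiv:2605.24572.
\bibitem{RT} J. Ross and R. Thomas, \emph{Weighted Bergman kernels on orbifolds}, J. Differential Geom. 88 (2011); arXiv:0907.5215.
\bibitem{S} J. Song, \emph{The Szeg\"o kernel on an orbifold circle bundle}, arXiv:math/0405071.
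\bibitem{Su} J. Sun, \emph{On the Bergman kernel of complex hyperbolic manifolds}, arXiv:2511.16240.
\bibitem{T} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990).
\bibitem{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).
\bibitem{Z} S. Zelditch, \emph{Szeg\"o kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6.
\bibitem{Zh1} S. Zhou, \emph{The asymptotic behaviour of Bergman kernels}, arXiv:2112.08893.
\bibitem{Zh2} S. Zhou, \emph{Peak sections and Bergman kernels on K\"ahler manifolds with complex hyperbolic cusps}, arXiv:2211.04091.
\end{thebibliography}

\end{document}
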